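# Braided symmetric algebras in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complex semisimple Lie algebra and every regular dominant weight $\lambda$, we decompose all sufficiently high braided symmetric powers of $V(\lambda)$. The multiplicities count involutions of subdiagrams of the Dynkin diagram. For an arbitrary finite-dimensional module, we prove the Poisson closure conjecture modulo nilpotents and describe the underlying variety in terms of symmetric pairs. It follows that the braided symmetric powers of every simple module have bounded multiplicities. Finally, we show that the conjecture as originally stated is false, even for simple $\mathfrak{sl}_6$-modules.

## 1. Introduction

Let $\mathfrak g$ be a complex semisimple Lie algebra, with simply connected group $G$ and simple roots $\alpha_i$. Let $(\,,)$ be the invariant form used to define $U_q(\mathfrak g)$ over $\mathbb C(q)$. On each simple factor it is a positive multiple of the Killing form. We use the same letter for a finite-dimensional $\mathfrak g$-module $V$ and its quantum version.

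Berenstein and Zwicknagl [BZ] defined the *braided symmetric algebra*
$$S_\sigma(V)=T(V)/\langle \operatorname{im}(\sigma-1)\rangle=\bigoplus_n S^n_\sigma V,$$
where the involution $\sigma$ is the normalized braiding of $V\otimes V$. Letting $q\to1$ in each degree of the defining ideal gives a quotient $\mathcal L(V)$ of $S(V)$, the *classical limit*. The modules $\mathcal L(V)_n$ and $S^n_\sigma V$ have the same decomposition.

Let $\Omega\in\mathfrak g\otimes\mathfrak g$ be the Casimir tensor and $\varphi=[\Omega_{12},\Omega_{23}]\in\Lambda^3\mathfrak g$. The *Poisson closure* $\mathcal P(V)$ is the largest quotient of $S(V)$ on which the $r$-matrix bracket is Poisson. Its ideal is generated by the image of $\varphi(V^{\otimes3})$ in $S^3V$ [BZ, Z1].

### Previous results

- There is a surjection $\mathcal P(V)\to\mathcal L(V)$ [BZ].
- Zwicknagl [Z1] classified the simple modules that are *flat*, meaning $\mathcal L(V)=S(V)$. There are finitely many for each $\mathfrak g$.
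- For simple $\mathfrak{sl}_2$-modules, $S^3_\sigma V$ was decomposed in [BZ], and all $S^n_\sigma V$ in [Z2]. They are multiplicity-free, and $\mathcal P(V)=\mathcal L(V)$.
- Chirvasitu and Tucker-Simmons [CT] proved that $S_\sigma(V)$ is always $\sigma$-commutative, and computed the difference of the braided symmetric and exterior cubes.

The problem of decomposing $S^n_\sigma V$ for non-flat simple modules goes back to [BZ]. I know of no previous general answer beyond rank one; see also [T, §1.3.7]. The *Poisson closure conjecture* [Z2, Conjecture 4.2] asserts that $\mathcal P(V)\cong\mathcal L(V)$ for every $V$, and likewise for exterior algebras.

### New results

For a dominant weight $\lambda$ put
$$g_{ij}=(\alpha_i,\alpha_j),\qquad d_i=g_{ii}/2,\qquad \kappa_i=(\lambda,\alpha_i),\qquad \lambda_i=\kappa_i/d_i .$$
The weight is *regular* if all $\lambda_i>0$. Let $\beta=\sum\beta_i\alpha_i$ with $\beta_i\in\mathbb Z_{\ge0}$, and let $S=\{i:\beta_i>0\}$. Call a permutation $\tau$ of $S$ with $\tau^2=1$ *admissible for $(\lambda,\beta)$* if, for all $i,j\in S$:

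1. $\beta_{\tau i}=\beta_i$ and $\kappa_{\tau i}=\kappa_i$;
2. $g_{\tau i,\tau j}=g_{ij}$, except possibly when $i=j$ and $\beta_i=1$;
3. if $\tau i=i$, then $\beta_i$ is even, and if moreover $\lambda_i$ is odd, then $\beta_i<\lambda_i$.

**Theorem A.** *Let $\lambda$ be regular and $V=V(\lambda)$. There is $n_0$ such that the following hold for all $n\ge n_0$.*

*(a) For every $\beta$ with $n\lambda-\beta$ dominant, the multiplicity of $V(n\lambda-\beta)$ in $S^n_\sigma V$ is the number of involutions admissible for $(\lambda,\beta)$.*

*(b) $\mathcal P(V)_n=\mathcal L(V)_n$. In particular, $\operatorname{Proj}\mathcal P(V)=\operatorname{Proj}\mathcal L(V)$ as schemes.*

If the $\kappa_i$ are distinct, only $\tau=\mathrm{id}$ can occur, and the formula becomes
$$S^n_\sigma V(\lambda)\cong\bigoplus V\Big(n\lambda-2\sum_i k_i\alpha_i\Big).$$
The sum is over all $k_i\ge0$ such that the weight is dominant and $2k_i<\lambda_i$ whenever $\lambda_i$ is odd. For $\mathfrak{sl}_2$ this is the formula of [Z2]. In general multiplicities can be large. For $\mathfrak g=\mathfrak{sl}_2^{\,2k}$ with equal root lengths, $V=(\mathbb C^2)^{\boxtimes 2k}$ and $\beta=\sum\alpha_i$, the multiplicity is $(2k-1)!!$.

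An *induced symmetric subalgebra* of $\mathfrak g$ is one of the form $\mathfrak l^\theta\oplus\mathfrak u$. Here $\mathfrak l\oplus\mathfrak u$ is a Levi decomposition of a parabolic subalgebra, possibly $\mathfrak g$ itself, and $\theta$ is an isometric automorphism of $\mathfrak l$ with $\theta^2=1$. Let $X(V)\subset V^*$ be the set of vectors annihilated by some induced symmetric subalgebra.

**Theorem B.** *Let $V$ be any finite-dimensional module.*

*(a) The kernel of $\mathcal P(V)\to\mathcal L(V)$ is nilpotent, and both algebras have reduced spectrum $X(V)$. Hence $\operatorname{GKdim}S_\sigma(V)=\dim X(V)$.*

*(b) If $V$ is simple, then $X(V)$ is a finite union of spherical $G\times\mathbb C^*$-orbits. The multiplicities of simple modules in $S^n_\sigma V$ are bounded by a constant depending only on $V$.*

**Theorem C.** *The Poisson closure conjecture is false for both symmetric and exterior algebras. It fails in degree $3$ for every simple $\mathfrak{sl}_6$-module $V(\lambda)$ with $(\lambda_1,\lambda_3,\lambda_5)=(2,3,4)$.*

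Thus neither the degree bound in Theorem A(b) nor the nilpotent kernel in Theorem B(a) can be removed. We also prove, in large degrees, the Veronese description conjectured at the end of [Z2, §3.2].

**Theorem D.** *For $\mathfrak g=\mathfrak{sl}_r$, $k\ge1$ and $n\gg0$, the module $S^n_\sigma V(2k\omega_1)$ decomposes as $S^{kn}(S^2\mathbb C^r)$.*

We give no explicit bound for $n_0$. For general non-regular weights we determine $\operatorname{Proj}\mathcal L(V)$ only up to nilpotents.

The proofs combine Drinfeld's description of the quantum group, the quantization of symmetric spaces by Donin and Shnider [DS], and the local structure theorem of Brion, Luna and Vust [BLV]. The central step is to show that, for regular $\lambda$, a slice to the closed orbit is defined by an explicit monomial ideal.

## 2. Liftable functionals

We use the following results of Drinfeld [D1, D2]. There is a series $\Phi(a,b)$, the exponential of a Lie series in $\hbar a,\hbar b$ without linear terms, such that
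$$\Phi(a,b)=1+c_0\hbar^2[a,b]+O(\hbar^3),\quad c_0\neq0,\qquad \Phi(b,a)=\Phi(a,b)^{-1}.$$
For any Lie algebra with a nondegenerate invariant form, $\Phi=\Phi(\Omega_{12},\Omega_{23})$ satisfies the pentagon identity
$$\Phi_{2,3,4}\Phi_{1,23,4}\Phi_{1,2,3}=\Phi_{1,2,34}\Phi_{12,3,4}.$$
With $q=e^\hbar$, the quantum group is twist-equivalent to $U(\mathfrak g)[[\hbar]]$ with associator $\Phi$ and $R$-matrix $e^{\hbar\Omega}$. The twist is $1$ modulo $\hbar$.

In this model the normalized braiding is the flip. Bracket $V^{\otimes n}$ from the left, and let $P_i$ exchange factors $i$ and $i+1$. Then $\sigma$ acts in these two positions by
$$\sigma_i=\Phi_i^{-1}P_i\Phi_i,\qquad \Phi_i=\Phi\Big(\sum_{j<i}\Omega_{ji},\ \Omega_{i,i+1}\Big).\tag{2.1}$$
These operators do not change if a scalar is added to $\Omega$.

Call $\ell:V^{\otimes n}\to\mathbb C[[\hbar]]$ *$\sigma$-invariant* if $\ell\sigma_i=\ell$ for all $i$. Call its reduction modulo $\hbar$ *liftable*. The defining ideal of $S_\sigma(V)$ in degree $n$ is $\sum_i\operatorname{im}(\sigma_i-1)$. Therefore
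$$\mathcal L(V)_n^*=\{\text{liftable functionals on }V^{\otimes n}\}.\tag{2.2}$$

**Lemma 2.1.** *Suppose $\ell:V^{\otimes3}\to\mathbb C[[\hbar]]$ satisfies $\ell\sigma_1\sigma_2\equiv\ell \pmod{\hbar^3}$. Then its reduction $\ell_0$ satisfies $\ell_0\varphi=0$.*

*Proof.* The operator $\varphi$ anticommutes with transpositions. Modulo $\hbar^3$ we get $\sigma_1\sigma_2\equiv P_1P_2(1+2c_0\hbar^2\varphi)$, so $(\sigma_1\sigma_2)^3\equiv1+6c_0\hbar^2\varphi$. Apply $\ell$. ∎

In particular, this recovers the surjection $\mathcal P(V)\to\mathcal L(V)$.

## 3. Symmetric pairs give liftable functionals

The next proposition is an algebraic form of the theorem of Donin and Shnider [DS]. We include their argument because we need it for reductive Lie algebras and for Verma modules.

**Proposition 3.1.** *Let $\mathfrak l$ be a reductive Lie algebra with a nondegenerate invariant form. Let $\theta$ be an isometric automorphism with $\theta^2=1$, and put $\mathfrak k=\mathfrak l^\theta$ and $C=U(\mathfrak l)/\mathfrak kU(\mathfrak l)$. There are elements $J_n\in C^{\otimes n}[[\hbar]]$, equal to $1$ modulo $\hbar$, with the following property. For every $\mathfrak k$-invariant functional $x$ on an $\mathfrak l$-module, $x^{\otimes n}J_n$ is $\sigma$-invariant.*

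*Proof.* Let $\mathfrak s$ be the $(-1)$-eigenspace of $\theta$. Symmetrization identifies the coalgebra $C$ with $S(\mathfrak s)$, compatibly with $\theta$ and $\operatorname{ad}\mathfrak k$. Consider the cobar complex $C^{\otimes\bullet}$, with differential
$$da=1\otimes a+\sum_{i=1}^n(-1)^i\Delta_i a+(-1)^{n+1}a\otimes1 .$$
Its cohomology is $\Lambda^\bullet\mathfrak s$. Let $C^n\subset C^{\otimes n}$ consist of the invariants of $\theta$ and $\operatorname{ad}\mathfrak k$. These actions are completely reducible, and $\theta=-1$ on $\Lambda^3\mathfrak s$. Hence $H^3(C^\bullet)=0$.

For $a\in C^m$ and $b\in C^n$ define the substitution
$$a\circ_i b=b_{i,\dots,i+n-1}\cdot\Delta^{(n)}_i(a)\in C^{m+n-1},$$
where $\Delta_i^{(n)}$ splits the $i$-th factor into $n$ factors. This is well defined because $b\,\Delta^{(n)}(\mathfrak k)=0$. We construct $J\in C^2[[\hbar]]$ with
$$J\equiv1 \pmod\hbar,\qquad J^{21}=J,\qquad D:=J\circ_1J-(J\circ_2J)\Phi=0 .$$

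Suppose $J$ is symmetric and $D\equiv\hbar^r\delta\pmod{\hbar^{r+1}}$, where $r\ge1$. The pentagon identity gives
$$J\circ_1D+(D\circ_2J)\Phi_{1,2,3}+(J\circ_2D)\Phi_{1,23,4}\Phi_{1,2,3}=D\circ_1J+(D\circ_3J)\Phi_{12,3,4}.$$
The coefficient of $\hbar^r$ says that $d\delta=0$. So $\delta=d\nu$ for some $\nu\in C^2$.

Since $D^{321}=-D\Phi^{-1}$, we have $\delta^{321}=-\delta$. Also $(d\nu)^{321}=-d(\nu^{21})$. We may therefore replace $\nu$ by $(\nu+\nu^{21})/2$. Then $J+\hbar^r\nu$ is symmetric and solves the equation modulo $\hbar^{r+1}$. Induction produces $J$.

Set $J_1=1$ and $J_n=J\circ_1J_{n-1}$. The equation $D=0$ gives $J_n=J_n'\Phi_i$, where $J'_n$ is the iterated product in which positions $i,i+1$ are multiplied first. The element $J_n'$ is symmetric in these positions. Hence $x^{\otimes n}J_n'P_i=x^{\otimes n}J_n'$, and (2.1) finishes the proof. ∎

## 4. Proof of Theorem B

We begin with a reformulation of the equations of $\mathcal P(V)$, which we will also need over non-reduced rings. Let $R$ be a commutative $\mathbb C$-algebra and $x:\mathcal P(V)\to R$ a homomorphism. Extend $x|_V$ linearly to $V_R=V\otimes R$. For $w\in V_R$ define $\xi_w\in\mathfrak g_R$ by $(\xi_w,a)=x(aw)$. Put
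$$\mathfrak m=\{\xi_w:w\in V_R\},\qquad \mathfrak h=\mathfrak m^\perp=\{a\in\mathfrak g_R: x(aV_R)=0\}.$$
For $a\in\mathfrak h$ we have $[a,\xi_w]=\xi_{aw}$. Moreover
$$x^{\otimes3}\varphi(w_1\otimes w_2\otimes w_3)=x([\xi_{w_1},\xi_{w_3}]w_2),$$
and the left side vanishes. Thus
$$[\mathfrak h,\mathfrak h]\subset\mathfrak h,\qquad[\mathfrak h,\mathfrak m]\subset\mathfrak m,\qquad[\mathfrak m,\mathfrak m]\subset\mathfrak h.\tag{4.1}$$

**Lemma 4.1.** *If $R=\mathbb C$, then $\mathfrak h$ is an induced symmetric subalgebra.*

Related classifications appear in [GP] for adjoint orbits, in [Ka] for Lagrangian subalgebras, and in [H]. We give a direct proof.

*Proof.* The algebra $\mathfrak h$ is the Lie algebra of the stabilizer $G_x$. A Levi decomposition of $G_x$ gives $\mathfrak h=\mathfrak r\oplus\mathfrak u$, with $\mathfrak u$ the Lie algebra of the unipotent radical.

Our form is a positive combination of trace forms. So $(\mathfrak u,\mathfrak h)=0$, and the form is negative definite on a compact real form of $\mathfrak r$. It follows that $\mathfrak u=\mathfrak h\cap\mathfrak m$.

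By (4.1), $\mathfrak p=\mathfrak h+\mathfrak m=\mathfrak u^\perp$ is a subalgebra. Since $\mathfrak u$ lies in the nilradical of a Borel subalgebra, $\mathfrak p$ contains that Borel subalgebra. So $\mathfrak p$ is parabolic, with nilradical $\mathfrak p^\perp=\mathfrak u$. Finally, (4.1) shows that $\mathfrak p/\mathfrak u=\mathfrak h/\mathfrak u\oplus\mathfrak m/\mathfrak u$ is an orthogonal $\mathbb Z/2$-grading. This grading defines $\theta$. ∎

*Proof of Theorem B(a).* By Lemma 4.1, every complex point of $\operatorname{Spec}\mathcal P(V)$ lies in $X(V)$.

Conversely, let $x\in V^*$ be annihilated by $\mathfrak l^\theta\oplus\mathfrak u$. Then $x$ factors through the $\mathfrak l$-module $V/\mathfrak uV$. If $\mathfrak u^-$ is the opposite nilradical, then
$$\Omega_{\mathfrak g}-\Omega_{\mathfrak l}\in\mathfrak u\otimes\mathfrak u^-+\mathfrak u^-\otimes\mathfrak u .$$
So the projection $V^{\otimes n}\to(V/\mathfrak uV)^{\otimes n}$ intertwines the operators (2.1) for $\mathfrak g$ and for $\mathfrak l$. By Proposition 3.1, $x^{\otimes n}$ is liftable for every $n$. By (2.2), $x$ is a point of $\operatorname{Spec}\mathcal L(V)$.

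Both spectra therefore have point set $X(V)$, and the kernel is nilpotent by the Nullstellensatz. The dimension formula follows because $S_\sigma(V)$ and $\mathcal L(V)$ have the same Hilbert series. ∎

*Proof of Theorem B(b).* Keep the same notation. Write $\mathfrak l=\mathfrak z\oplus\mathfrak l'$, with $\mathfrak z$ central and $\mathfrak l'$ semisimple, and put $\mathfrak k'=(\mathfrak l')^\theta$. By the Iwasawa decomposition, $\mathfrak l'=\mathfrak k'+\mathfrak b'$ for some Borel subalgebra $\mathfrak b'$ of $\mathfrak l'$.

The simple $\mathfrak l'$-module $V/\mathfrak uV$ is therefore cyclic over $\mathfrak k'$. So it has at most one line of $\mathfrak k'$-invariant functionals. There are finitely many conjugacy classes of parabolic subalgebras, and of involutions of each $\mathfrak l'$. Hence $X(V)$ is a finite union of $G\times\mathbb C^*$-orbits. The Borel subalgebra $\mathfrak b'+\mathfrak z+\mathfrak u^-$ and the stabilizer of $x$ together span $\mathfrak g$, so each orbit is spherical.

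The algebra $\mathcal L=\mathcal L(V)$ has a finite $G\times\mathbb C^*$-stable filtration in which each factor $M$ is a finitely generated torsion-free module over $\mathcal L/I$, for a stable prime $I$. To obtain it, take the submodule annihilated by a maximal associated prime, pass to the quotient, and repeat. Associated primes are stable because the group is connected.

Each $\operatorname{Spec}(\mathcal L/I)$ is an orbit closure, so a Borel subgroup of $G\times\mathbb C^*$ has a dense orbit in it. A Borel eigenvector in $M$ of given weight is determined by its value at one point of that orbit. So all multiplicities in $M$ are at most $\operatorname{rank}M$. The sum of these ranks is the required bound. ∎

## 5. Reduction to a slice

Let $V=V(\lambda)$ have highest weight vector $v$, where $\lambda\ne0$ is not yet assumed regular. Use the form to regard weights as elements of the Cartan subalgebra. Let $\mathfrak g_k$ be the $k$-eigenspace of $\operatorname{ad}\lambda$, and put
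$$\mathfrak n=\bigoplus_{k>0}\mathfrak g_k,\qquad\mathfrak n^-=\bigoplus_{k<0}\mathfrak g_k,\qquad N=\exp\mathfrak n.$$
For a graded $G$-equivariant quotient algebra $A$ of $S(V)$, define
$$R(A)=A/(v-1,\ \mathfrak n^-v),$$
and let $\pi:A_v=A[v^{-1}]\to R(A)$ be the quotient map.

The local structure theorem [BLV] gives an isomorphism
$$N\times\{x\in V^*:x(v)\ne0,\ x(\mathfrak n^-v)=0\}\ \xrightarrow{\ \sim\ }\ \{x\in V^*:x(v)\neq0\}.$$
Indeed, as in [Kn], $x\mapsto\xi_v/x(v)$ is an $N$-equivariant map to $\lambda+\mathfrak n$, on which $N$ acts simply transitively. Consequently
$$A_v\cong\mathbb C[N]\otimes\mathbb C[v^{\pm1}]\otimes R(A).\tag{5.1}$$
In each degree $n$, the map $\pi$ sends the $N$-invariants of $(A_v)_n$ bijectively onto $R(A)$.

**Lemma 5.1.** *For $n\gg0$, the space $A_n$ maps isomorphically onto the sum of all finite-dimensional $\mathfrak g$-submodules of $(A_v)_n$. In particular, a surjection $A\to A'$ of such quotients with $R(A)=R(A')$ is an isomorphism in large degrees.*

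*Proof.* A $\mathfrak g$-stable ideal containing a power of $v$ contains a power of $A_+$. This is because its radical is $G$-stable and $V$ is simple.

Apply this to the annihilator of $\ker(A\to A_v)$. It shows that the kernel is finite-dimensional, so we may assume $A\subset A_v$. Next let $M\subset(A_v)_n$ be a finite-dimensional submodule, and apply it to $\{a\in A:aM\subset A\}$. It shows that the image of $M$ in $A_v/A$ lies in
$$H^0_{A_+}(A_v/A)\subset H^1_{A_+}(A).$$
By Serre's theorem, this local cohomology module vanishes in large degrees. The last assertion follows from (5.1). ∎

Now take $R=R(\mathcal P(V))$, and let $x:\mathcal P(V)\to R$ be the quotient map. Thus $x(v)=1$ and $x(\mathfrak n^-v)=0$. Define $\mathfrak h,\mathfrak m\subset\mathfrak g_R$ as in Section 4. Define a linear map $\vartheta:\mathfrak n^-\to\mathfrak n_R$, sending $\mathfrak g_{-k}$ to $(\mathfrak g_k)_R$, by
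$$(\vartheta y,y')=\tfrac1k\,x(y'yv)\qquad(y,y'\in\mathfrak g_{-k}).$$
Since $x(\mathfrak n^-v)=0$, we have $(\vartheta y,y')=(\vartheta y',y)$ for all $y,y'\in\mathfrak n^-$.

**Lemma 5.2.** *The module $\mathfrak h$ is the direct sum of its intersections with the spaces $(\mathfrak g_k+\mathfrak g_{-k})_R$, $k\ge0$. For $y,y'\in\mathfrak n^-$,*
$$y-\vartheta y\in\mathfrak h,\qquad \vartheta[y,y']=-[\vartheta y,\vartheta y'].$$
*The matrix entries of $\vartheta$ generate $R$.*

*Proof.* We have $\lambda=\xi_v\in\mathfrak m$. By (4.1), $\operatorname{ad}\lambda$ maps $\mathfrak h$ into $\mathfrak m$ and $\mathfrak m$ into $\mathfrak h$. So both decompose into eigenspaces of $(\operatorname{ad}\lambda)^2$.

Let $y\in\mathfrak g_{-k}$ and $e\in\mathfrak g_k$, with $k>0$. Then $x(eyv)=(\lambda,[e,y])=k(e,y)$. Hence the component of $\xi_{yv}$ in degrees $\pm k$ is $k(y+\vartheta y)$. So $y+\vartheta y\in\mathfrak m$. Applying $\operatorname{ad}\lambda$ gives $y-\vartheta y\in\mathfrak h$.

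Orthogonality to the elements $y+\vartheta y$ shows that $\mathfrak h\cap\mathfrak n_R=0$. For $y'\in\mathfrak g_{-k'}$, the component of $[y-\vartheta y,\,y'-\vartheta y']$ in degrees $\pm(k+k')$ is $[y,y']+[\vartheta y,\vartheta y']$. It lies in $\mathfrak h$, as does $[y,y']-\vartheta[y,y']$. Subtracting proves the second formula.

Finally, $x(yw)=x(\vartheta(y)w)$, and $\vartheta(y)$ raises the eigenvalue of $\lambda$ on $V$. Since $V=\mathbb Cv+\mathfrak n^-V$, induction expresses all of $x(V)$ through the entries of $\vartheta$. ∎

*Proof of Theorem D.* Here $V^*$ is the space of forms of degree $2k$ on $\mathbb C^r$. The map $[Q]\mapsto[Q^k]$ is injective with injective differential. So it embeds the projective space of quadratic forms in $\mathbb P(V^*)$. Let $A$ be the homogeneous coordinate ring of the image.

For nondegenerate $Q$, the form $Q^k$ is annihilated by $\mathfrak{so}(Q)$. By Theorem B(a), $A$ is a quotient of $\mathcal L(V)$. By (5.1),
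$$\dim R(A)=\tbinom{r+1}2-1-(r-1)=\tbinom r2.$$
On the other hand, $\vartheta$ is a symmetric matrix of size $r-1$. By Lemma 5.2, $R(\mathcal P(V))$ has $\binom r2$ generators. Hence $R(\mathcal P(V))=R(\mathcal L(V))=R(A)$ is a polynomial ring. For $n\gg0$, Lemma 5.1 gives $\mathcal L(V)_n=A_n=S^{kn}(S^2\mathbb C^r)$. ∎

## 6. The slice for a regular weight

From now until the end of Section 7, $\lambda$ is regular. Choose simple root vectors with $(e_i,f_i)=1$, so that $[e_i,f_j]=\delta_{ij}\alpha_i$.

Let $R_\lambda$ be the commutative algebra with generators $b_{ij}=b_{ji}$, one for each pair with $\kappa_i=\kappa_j$, and relations
$$\begin{aligned} b_{ij}b_{kl}&=0&&\text{if }(\alpha_i-\alpha_j,\ \alpha_k+\alpha_l)\neq0,\\ b_{ii}^{(\lambda_i+1)/2}&=0&&\text{if }\lambda_i\text{ is odd}.\end{aligned}\tag{6.1}$$
Give $b_{ij}$ degree $\alpha_i+\alpha_j$. The relations are monomial, so the nonzero monomials form a basis.

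**Theorem 6.1.** *The assignment $b_{ij}\mapsto f_jf_iv/\kappa_i$ defines isomorphisms*
$$R_\lambda\cong R(\mathcal P(V))\cong R(\mathcal L(V)).$$

We first list the nonzero monomials. We then show that they span $R(\mathcal P(V))$ and are linearly independent in $R(\mathcal L(V))$.

### 6.1. Monomials and involutions

**Lemma 6.2.** *The nonzero monomials of degree $\beta$ in $R_\lambda$ are exactly*
$$m_{\beta,\tau}=\prod_{i<\tau i}b_{i,\tau i}^{\beta_i}\prod_{i=\tau i}b_{ii}^{\beta_i/2},\qquad\tau\text{ admissible for }(\lambda,\beta).$$

*Proof.* Suppose $b_{ij}b_{kl}\ne0$. Then both $(\alpha_i-\alpha_j,\alpha_k+\alpha_l)$ and $(\alpha_k-\alpha_l,\alpha_i+\alpha_j)$ vanish. By adding and subtracting, this is equivalent to
$$g_{ik}=g_{jl},\qquad g_{il}=g_{jk}.\tag{6.2}$$
If $i=k$, then $g_{jl}>0$, so $j=l$. Thus distinct variables in a nonzero monomial have disjoint index sets. These sets are the orbits of an involution $\tau$. It satisfies condition 1 and the parity requirement in condition 3.

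For a monomial of this form, avoiding the first relations in (6.1) is condition 2, by (6.2). The equality $g_{ii}=g_{\tau i,\tau i}$ is imposed only when $b_{i,\tau i}^2$ divides the monomial. Avoiding the second relations is the inequality in condition 3. ∎

### 6.2. Spanning

Return to $R=R(\mathcal P(V))$ and the notation of Lemma 5.2. That lemma gives $\vartheta[\mathfrak n^-,\mathfrak n^-]\subset[\mathfrak n,\mathfrak n]_R$. By symmetry of $\vartheta$, each $\vartheta f_i$ is therefore orthogonal to $[\mathfrak n^-,\mathfrak n^-]$. Hence
$$\vartheta f_i=\sum_{j:\ \kappa_j=\kappa_i}b_{ij}e_j,\qquad\text{where } b_{ij}=b_{ji}=x(f_jf_iv)/\kappa_i .$$
In other words,
$$x(f_iw)=\sum_jb_{ij}\,x(e_jw)\qquad(w\in V).\tag{6.3}$$
By induction on weights, the $b_{ij}$ generate $R$.

Let $\kappa_i=\kappa_j$. The degree zero component of $[f_i-\vartheta f_i,\,f_j-\vartheta f_j]$ is $b_{ij}(\alpha_i-\alpha_j)$, so this element lies in $\mathfrak h$. Let it act on $f_lf_kv$ and apply $x$. Since $(\alpha_i-\alpha_j,\lambda)=0$, we obtain
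$$(\alpha_i-\alpha_j,\ \alpha_k+\alpha_l)\,b_{ij}b_{kl}=0 .$$
Next, (6.3) gives
$$x(f_i^{r+1}v)=d_i\,r(\lambda_i-r+1)\,b_{ii}\,x(f_i^{r-1}v)\qquad(r\ge1).$$
Since $f_i^{\lambda_i+1}v=0$, this yields $b_{ii}^{(\lambda_i+1)/2}=0$ for odd $\lambda_i$. We have obtained surjections
$$R_\lambda\twoheadrightarrow R(\mathcal P(V))\twoheadrightarrow R(\mathcal L(V)).\tag{6.4}$$

### 6.3. Linear independence

A vector of weight $n\lambda-\gamma$ in $V^{\otimes n}$ is said to have *depth* $\gamma$. We write $\gamma\le\beta$ if $\gamma_i\le\beta_i$ for all $i$.

**Lemma 6.3.** *Let $\tau$ be admissible for $(\lambda,\beta)$. There is $x\in V^*$ such that:*

*(a) $x(v)=1$, $x(\mathfrak n^-v)=0$, and $x(f_jf_iv)=\kappa_i\delta_{j,\tau i}$ whenever $\alpha_i+\alpha_j\le\beta$;*

*(b) for every $n$, the depth $\beta$ component of $x^{\otimes n}$ is liftable.*

*Proof.* There are two obstacles to applying Proposition 3.1. The involution $\tau$ may exchange roots of different lengths, and $V$ may have no invariant functional. Steps 1 and 2 remove the first obstacle, and Steps 3 and 4 the second.

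*Step 1: changing root lengths.* There is a semisimple Lie algebra $\mathfrak g'$ with simple roots $\alpha_i'$, $i\in S$, whose Gram matrix satisfies
$$g'_{ij}=g_{ij}\quad(i\ne j),\qquad g'_{ii}=g'_{\tau i,\tau i}\in\{g_{ii},\,g_{\tau i,\tau i}\}.$$

To see this, label the edges of the Dynkin graph on $S$ by the numbers $g_{ij}$. By condition 2, $\tau$ is an automorphism of the labelled graph.

- If $\tau$ exchanges two components, copy the diagonal entries from one to the other.
- If $\tau$ preserves a component and its root lengths, change nothing there.
- Any remaining component is not simply laced. It is therefore a path, and $\tau$ reverses it. Its labels are palindromic, which excludes $C_r$ for $r\ge3$ and $F_4$. In types $B_r$ and $G_2$, every label is minus half the squared length of a long root, and just one vertex is short. Making that vertex long gives a diagram of type $A$.

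By condition 2, $g'_{ii}\ne g_{ii}$ only if $\beta_i=1$. Define $\lambda'$ by $(\lambda',\alpha'_i)=\kappa_i$. By condition 1, $\lambda'_i\in\{\lambda_i,\lambda_{\tau i}\}$, so $\lambda'$ is dominant integral. Let $V'=V(\lambda')$. We use the symbols $e_i,f_i,v$ for $\mathfrak g'$ as well.

*Step 2: the change has no effect in depths at most $\beta$.* We have
$$e_i\,f_{j_1}\cdots f_{j_r}v=\sum_{s:\,j_s=i}\Big(\kappa_i-\sum_{t>s}g_{ij_t}\Big)f_{j_1}\cdots\widehat{f_{j_s}}\cdots f_{j_r}v .$$
The entry $g_{ii}$ occurs only if the letter $i$ is repeated. So in depths at most $\beta$, this formula is the same for $V$ and $V'$.

In a simple module, a vector of depth $\gamma$ is zero exactly when every word of weight $\gamma$ in the $e_i$ kills it. Matching words in the $f_i$ therefore identifies $V$ with $V'$ in depths at most $\beta$. The identification respects the $e_i$, and the $f_i$ within this range. The same then holds for tensor powers.

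On a submodule of $V\otimes V$ generated by a highest weight vector of depth $\gamma$, the operator $\Omega$ is the scalar
$$(\lambda,\lambda)-2\sum_i\gamma_i\kappa_i+\sum_{i<j}\gamma_i\gamma_jg_{ij}+\sum_i\binom{\gamma_i}2g_{ii}.$$
For $\gamma\le\beta$, only the first term changes on passing to $\mathfrak g'$. Hence the operators (2.1) on $V^{\otimes n}$ and $V'^{\otimes n}$ agree in depth $\beta$.

The identification also matches the subspaces $\mathfrak n^-v$ in these depths, since they are spanned by Lie monomials in the $f_i$ applied to $v$. So it suffices to construct $x$ on $V'$ in depths at most $\beta$. We extend it by zero in other depths.

*Step 3: a functional on the Verma module.* Now $\tau$ is a diagram automorphism of $\mathfrak g'$. Define an isometric involution by
$$\theta e_i=-f_{\tau i},\qquad\theta f_i=-e_{\tau i},\qquad\theta\alpha_i'=-\alpha'_{\tau i}.$$
Let $\mathfrak k$ be its fixed subalgebra, and $\mathfrak b'$ the positive Borel subalgebra. Then $\mathfrak g'=\mathfrak k+\mathfrak b'$. The intersection $\mathfrak k\cap\mathfrak b'$ is spanned by the elements $\alpha'_i-\alpha'_{\tau i}$, and $\lambda'$ vanishes on it.

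By the PBW theorem, the Verma module $M$ of highest weight $\lambda'$ is $U(\mathfrak k)\otimes_{U(\mathfrak k\cap\mathfrak b')}\mathbb C$ as a $\mathfrak k$-module. So it has a $\mathfrak k$-invariant functional $x$ with $x(v)=1$. This functional satisfies
$$x(f_iw)=x(e_{\tau i}w).\tag{6.5}$$
For a negative root vector $y$ we have $x(yv)=-x(\theta(y)v)=0$. Together with (6.5), this gives the identities in (a).

*Step 4: descent to $V'$.* The kernel $K$ of $M\to V'$ is generated, under the $f_j$, by the vectors $u_i=f_i^{\lambda'_i+1}v$. We claim that $x$ vanishes on $K$ in depths at most $\beta$. By (6.5) and induction on depth, it suffices to consider the $u_i$.

- If $\tau i\ne i$, then $x(u_i)=x(e_{\tau i}f_i^{\lambda'_i}v)=0$.
- If $\tau i=i$ and $\lambda_i$ is even, then (6.5) makes $x(u_i)$ a multiple of $x(f_iv)=0$.
- If $\tau i=i$ and $\lambda_i$ is odd, then the depth of $u_i$ is outside our range, by condition 3.

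This proves the claim.

By Proposition 3.1, $x^{\otimes n}J_n$ is $\sigma$-invariant on $M^{\otimes n}$. So is its depth $\beta$ component, because the $\sigma_i$ preserve depth. Since $\mathfrak g'=\mathfrak k+\mathfrak b'$, we can represent $J_n$ in $U(\mathfrak b')^{\otimes n}[[\hbar]]$. The algebra $U(\mathfrak b')$ preserves $K$ and does not increase depth. By the claim, the depth $\beta$ component of $x^{\otimes n}J_n$ therefore descends to $V'^{\otimes n}$. This proves (b). ∎

*Proof of Theorem 6.1.* Fix $(\beta,\tau)$ and take $x$ from Lemma 6.3. Define $\varepsilon:S(V)\to\mathbb C$ by taking the depth $\beta$ component in each degree and evaluating at $x$.

By part (b) and (2.2), $\varepsilon$ factors through $\mathcal L(V)$. By part (a), it kills the ideal $(v-1,\mathfrak n^-v)$, so it factors through $R(\mathcal L(V))$. Again by (a), it equals $1$ on $m_{\beta,\tau}$ and $0$ on every other monomial in the $b_{ij}$.

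The monomials of Lemma 6.2 are thus linearly independent in $R(\mathcal L(V))$. Both maps in (6.4) are isomorphisms. ∎

## 7. Proof of Theorem A

Part (b) follows from Theorem 6.1 and Lemma 5.1.

For part (a), let $A=\mathcal P(V)$. By (5.1) and Theorem 6.1, the $N$-invariants of weight $\mu=n\lambda-\beta$ in $(A_v)_n$ have a basis indexed by the admissible involutions. The basis element $a$ attached to $\tau$ is determined by $\pi(a)=m_{\beta,\tau}$.

By Lemma 5.1, it remains to show that $a$ generates a finite-dimensional module whenever $n\ge2$ and $\mu$ is dominant. By the standard presentation of $V(\mu)$, it suffices to prove
$$f_i^{\mu_i+1}a=0\quad\text{for all }i,\qquad\text{where }\mu_i=(\mu,\alpha_i)/d_i .\tag{7.1}$$

Fix $i$, and put $E=e_i/d_i$ and $F=f_i$. By (6.3) and the Leibniz rule,
$$\pi(Fc)=\sum_jb_{ij}\,\pi(e_jc)\qquad(c\in A_v).\tag{7.2}$$
Let $y=Fv/(\lambda_iv)$. Then $Ey=1$, $e_jy=0$ for $j\ne i$, and $\pi(y)=0$.

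Let $c$ be a homogeneous $N$-invariant of weight $\nu$. Then $Fc-\nu_iyc$ is killed by every $e_j$. By (7.2), it is also killed by $\pi$. It is therefore zero:
$$Fc=\nu_i\,yc.\tag{7.3}$$

Put $z=Fy+y^2$. We have $Ez=-2y+2y=0$, and $e_jz=0$ for $j\ne i$. So $z$ is an $N$-invariant of weight $-2\alpha_i$. By (7.2), $\pi(z)=d_ib_{ii}$. Using (7.3), we obtain
$$Fa=\mu_iya,\qquad Fy=z-y^2,\qquad Fz=-4yz .$$
Hence $F^ka=a\,p_k(y,z)$, where the polynomial $p_k$ is homogeneous of degree $k$ for $\deg y=1$, $\deg z=2$.

The element $F^{\mu_i+1}a$ is $N$-invariant, so it suffices to show that $\pi$ kills it. Its image is
$$m_{\beta,\tau}\cdot p_{\mu_i+1}(0,d_ib_{ii}).$$
This is zero if $\mu_i$ is even. If $\mu_i$ is odd, it is a multiple of $m'=m_{\beta,\tau}\,b_{ii}^{(\mu_i+1)/2}$.

Suppose $m'\ne0$. By (6.1), every variable $b_{jk}$ dividing $m_{\beta,\tau}$ satisfies $g_{ji}=g_{ki}$. So $(\beta,\alpha_i)/d_i$ is even. Since $\mu_i$ is odd, $\lambda_i$ must be odd. Condition 3 for the monomial $m'$ now gives
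$$\beta_i+\mu_i+1<\lambda_i .$$
In particular $\beta_i<\lambda_i$. But $\mu_i\ge n\lambda_i-2\beta_i$, so $\beta_i+\mu_i\ge2\lambda_i-\beta_i>\lambda_i$. This contradiction proves (7.1), and with it Theorem A. ∎

The proof also describes the projective geometry. By (5.1), $\operatorname{Proj}\mathcal L(V)$ is covered by $G$-translates of the open subscheme $N\times\operatorname{Spec}R_\lambda$. In particular,
$$\operatorname{GKdim}S_\sigma(V(\lambda))=1+\dim N+\dim R_\lambda .$$
When the $\kappa_i$ are distinct, $\dim R_\lambda$ is the number of indices $i$ with $\lambda_i$ even.

## 8. Proof of Theorem C

We construct a multiplicity space on which $T=\sigma_1\sigma_2$ has an eigenvalue $1+O(\hbar^4)$, but no eigenvalue equal to $1$.

### 8.1. A computation for $\mathfrak{sl}_2$

Normalize $(\alpha,\alpha)=2$, and let $V_a$ have highest weight $a\ge2$. For $r=1,2$ consider
$$M_{a,r}=\operatorname{Hom}_{\mathfrak{sl}_2}(V_a^{\otimes3},V_{3a-2r})[[\hbar]],$$
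with operators acting on the right. It has rank $r+1$. Counting weights shows that, modulo $\hbar$, it is the two-dimensional irreducible representation of $S_3$ for $r=1$, and the permutation representation for $r=2$.

**Lemma 8.1.** *The eigenvalues of $T$ on $M_{a,r}$ are $e^{\pm2\mathrm i\psi}$, together with $1$ if $r=2$. Here $\psi\equiv\pi/3 \pmod\hbar$ and*
$$\cos\psi=\frac1{2\cosh a\hbar}\quad(r=1),\qquad \cos\psi=\frac{1+\tanh(a\hbar)\tanh((a-1)\hbar)}2\quad(r=2).$$

*Proof.* Let $B_1,B_2$ be the braid generators, acting by the unnormalized braiding. The eigenvalues $x_0,\dots,x_r$ of $B_1$ correspond to the summands $V_{2a-2k}\subset V_a\otimes V_a$. They are proportional to the first $r+1$ of
$$1,\qquad-q^{-2a},\qquad q^{2-4a}.$$
Let $\Pi_k$ be the corresponding rank one projections.

The full twist is a scalar. Rescale $B_1,B_2$ by a common factor congruent to $1$, so that $(B_1B_2)^3=1$. Then $W=B_1B_2B_1$ is an involution, and $WB_1W=B_2$. Thus
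$$\sigma_1=1-2\Pi_1,\qquad\sigma_2=1-2W\Pi_1W.$$
Put $c_k=\operatorname{tr}(\Pi_kW)$. The product $T$ of these two reflections has trace $r-3+4c_1^2$. So its eigenvalues have the stated form, with $\cos^2\psi=c_1^2$.

Traces of elements of finite order do not depend on $\hbar$. Hence $\operatorname{tr}W=r-1$ and $\operatorname{tr}(WB_1^{\pm1})=\operatorname{tr}\big((B_1B_2)^{\mp1}\big)=r-2$. That is,
$$\sum_kc_k=r-1,\qquad\sum_kc_kx_k=\sum_kc_kx_k^{-1}=r-2 .$$
Solving gives
$$c_1^2=\frac1{(x_1-x_0)(x_1^{-1}-x_0^{-1})}\quad(r=1),\qquad c_1=\frac{-x_1(x_0+x_2)}{(x_1-x_0)(x_1-x_2)}\quad(r=2).$$
Both expressions are unchanged by rescaling the $x_k$. Substituting the eigenvalues gives the lemma. ∎

Expanding these formulas, we get
$$\psi=\frac\pi3-\frac{s\,\hbar^2}{\sqrt3}+O(\hbar^4),\qquad s=\begin{cases}-a^2/2&(r=1),\\ a(a-1)&(r=2).\end{cases}$$

### 8.2. The counterexample

Let $\mathfrak g=\mathfrak{sl}_6$ and $V=V(\lambda)$, with $(\lambda_1,\lambda_3,\lambda_5)=(2,3,4)$. Put $\mu=3\lambda-2\alpha_1-2\alpha_3-\alpha_5$.

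In depths supported on $\{1,3,5\}$, the module $V$ coincides with the $\mathfrak{sl}_2^{\,3}$-module $V_2\boxtimes V_3\boxtimes V_4$. There, $\Omega$ is the sum of the three $\mathfrak{sl}_2$ Casimir tensors and a scalar. Since $\Phi$ is the exponential of a Lie series, it factors over commuting summands. Therefore
$$M:=\operatorname{Hom}_{\mathfrak g}(V^{\otimes3},V(\mu))[[\hbar]]\cong M_{2,2}\otimes M_{3,2}\otimes M_{4,1},$$
with $\sigma_1,\sigma_2$ acting diagonally. Let $\psi_1,\psi_2,\psi_3$ be the angles of the three factors.

*The module $V(\mu)$ occurs in neither braided cube.* The determinant of $T-1$ on $M$ is a polynomial in the $\cos^2\psi_j$, hence a rational function of $q$. As $q\to\infty$, Lemma 8.1 gives $\cos\psi_1,\cos\psi_2\to1$ and $\cos\psi_3\to0$. So every eigenvalue of $T$ tends to $-1$, and the determinant is not identically zero. No nonzero vector of $M$ is fixed by both $\sigma_i$, or negated by both.

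*The module $V(\mu)$ occurs in both Poisson closures.* The three values of $s$ are $2$, $6$ and $-8$. Their sum is zero, so
$$\psi_1+\psi_2+\psi_3=\pi+O(\hbar^4).$$
On each factor, $T$ has distinct eigenvalues modulo $\hbar$. We can therefore choose an eigenvector $w_j$, nonzero modulo $\hbar$, with eigenvalue $e^{2\mathrm i\psi_j}$. Then $w_j\sigma_1$ has the inverse eigenvalue, so it is independent of $w_j$ modulo $\hbar$.

Put $w=w_1\otimes w_2\otimes w_3$ and $\ell_\pm=w\pm w\sigma_1$. Both $\ell_\pm$ are nonzero modulo $\hbar$, and
$$\ell_\pm\sigma_1=\pm\ell_\pm,\qquad\ell_\pm T\equiv\ell_\pm\pmod{\hbar^4}.$$
Their reductions are nonzero $\mathfrak g$-maps $V^{\otimes3}\to V(\mu)$, one symmetric and one alternating. By Lemma 2.1, both kill the image of $\varphi$.

So $V(\mu)$ occurs in $\mathcal P(V)_3$. It also occurs in degree $3$ of the Poisson closure of $\Lambda(V)$, which is the quotient of $\Lambda^3V$ by the image of $\varphi$. This proves Theorem C. ∎
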